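\documentclass[12pt]{article}
\usepackage{times}
\usepackage[a4paper,text={128mm,185mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Gae}{\mathfrak{G}}
\newcommand{\Zar}{\mathfrak{Z}}
\newcommand{\Weil}{\mathfrak{W}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\pt}{pt}

\title{\bf Level~$\epsilon$ from scalars and nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
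\maketitle

\begin{quote}\small
{\bf R\'esum\'e.}
Marmolejo et Menni ont montr\'e que le topos de Weil est la plus grande
sous-qualit\'e, et le niveau~$\epsilon$, des topos de Gaeta et de Zariski
sur~$\CC$. Nous en donnons une preuve courte, commune aux deux cas.\\
{\bf Abstract.}
Marmolejo and Menni showed that the Weil topos is the largest subquality, and
level~$\epsilon$, of both the Gaeta and the Zariski topos over~$\CC$. We give one
short proof for the two cases. In the topology of a subquality, each element of an
algebra is locally a scalar plus a nilpotent. The theorem follows by applying this
to a finite set of generators.
\end{quote}

\section{Introduction}

In Section~II of \cite{Lawvere91}, Lawvere treats the essential subtoposes of a
topos of spaces as its dimensions, and suggests that one of them, governed by
finite-dimensional local algebras, is infinitesimal. Working in the setting of
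Axiomatic Cohesion \cite{Lawvere07}, Marmolejo and Menni \cite{MM} defined this
{\em level~$\epsilon$} as the largest essential subquality. Their main result
(Theorems~7.7 and~8.4 op.~cit.) is that, for the Gaeta topos and for the Zariski
topos of~$\CC$, level~$\epsilon$ is the Weil topos, and that it contains every
subquality, essential or not.

Their proof is a study of {\em pseudo-constants}, the maps in a site that are
constant on points. An argument that they credit to Cornulier \cite{Cornulier}
factors such maps through objects with a single point, and these objects are
identified using Jacobson and Artinian rings. Pseudo-constants then form an
idempotent ideal, which yields a level by the classification in \cite{KL}, and
this level is recognized as the Weil topos through the theory of rigid coverages.
That settles the Gaeta case. A second argument, involving restriction of
subqualities and a pullback of toposes, carries the result to the Zariski topos.

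Our purpose is to show that it is enough to look at one element of an algebra at a
time. In a subquality, complex-valued functions on points are locally constant.
So, by the Nullstellensatz, each element is locally a scalar plus a nilpotent. But
finitely many elements of this form generate a Weil algebra (or zero), so every
algebra is covered by Weil algebras. The argument needs no classification of
levels, of pseudo-constants or of algebras with one point. It does not involve the
ambient topos, so there is nothing to transfer from one case to the other.

We assume only the Nullstellensatz and textbook facts on sheaves and Kan
extensions. No result of \cite{MM} is used, but some of its ideas are.
Lemma~\ref{LemQuality} is a concrete form of Lemma~4.3 there, and exploiting it
through local surjectivity comes from the proof of Proposition~5.6. Passing to the
image of a map is also a step in their Section~7. The easy half of the theorem
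rests, as in \cite{Lawvere91} and \cite{MM}, on the fact that a Weil algebra is
local and has one point. The results of \cite{MM} about other toposes are not our
concern here.

In Section~\ref{SecSub} we recall the definitions and place all the relevant
toposes inside one functor category. The easy half is proved in
Section~\ref{SecWeil}, and maximality in Section~\ref{SecMain}.

\section{Subtoposes and subqualities}
\label{SecSub}

Let $\calA$ be the (essentially small) category of finitely generated commutative
$\CC$-algebras, including the zero algebra, and let $\calP=\Set^{\calA}$. Write
$\pt A=\calA(A,\CC)$ for the set of {\em points} of $A$. We use Hilbert's
Nullstellensatz in the following form (Exercise~7.14 in \cite{AM}): an element of
$A$ that is sent to $0$ by every point is nilpotent.

We regard subtoposes as replete full subcategories with a left exact reflector,
ordered by inclusion. A subtopos is {\em essential} if its reflector has a left
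adjoint. A {\em cosieve} on $A$ is a subfunctor of $\calA(A,-)$. We need two
standard facts about a subtopos $\calQ\subseteq\calP$ with reflector $L$ (see V.4,
VII.4 and Corollary~III.7.6 in \cite{SGL}).
\begin{enumerate}
\item[(a)] $\calQ$ is the category of sheaves for a unique Grothendieck topology
on $\calA^{\mathrm{op}}$, whose covering cosieves we call {\em $\calQ$-covers}.
Hence, if every $\calQ'$-cover is a $\calQ$-cover then $\calQ\subseteq\calQ'$.
\item[(b)] For $u:X\to Y$ in $\calP$, the map $Lu$ is epic if and only if, for
each $A$ and $y\in YA$, the maps $f:A\to B$ such that $(Yf)y$ is in the image of
$u_B$ form a $\calQ$-cover. In particular, a cosieve is a $\calQ$-cover if and
only if $L$ inverts its inclusion.
\end{enumerate}

The topology of the {\em Zariski topos} $\Zar\subseteq\calP$ is generated by the
finite families $(A\to A[a_i^{-1}])_i$ such that the $a_i$ generate the unit
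ideal. For the {\em Gaeta topos} $\Gae$ one keeps only the families in which the
$a_i$ are orthogonal idempotents with sum~$1$. Thus $\Zar\subseteq\Gae$.

As $\CC$ is initial in $\calA$, the global sections functor of $\calP$, and of
each of its subtoposes, is $X\mapsto X\CC$. On $\calP$ it has a left adjoint
$\Delta$ and a fully faithful right adjoint $\nabla$, given by
\[
(\Delta S)A=S, \qquad (\nabla S)A=S^{\pt A}.
\]
Let $c_S:\Delta S\to\nabla S$ send $s$ to the constant function with value $s$.
Say that $\calQ\subseteq\calP$ is {\em above the centre} if it contains every
$\nabla S$. In this case the adjunction with $\nabla$ restricts to $\calQ$. So the
geometric morphism $q:\calQ\to\Set$ is local, with $q^!=\nabla$, and its centre is
the image of $\nabla$. It is a {\em quality type} if the canonical
$\phi:q^*\to q^!$, the transpose of the inverse of the counit $q_*q^!\to 1$, is
invertible. The definitions of \cite{MM} now read as follows.

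\begin{definition}
Let $\calE\subseteq\calP$ be above the centre. A {\em subquality} of $\calE$ is a
subtopos $\calQ\subseteq\calE$ that is above the centre and is a quality type. A
largest essential subquality of $\calE$ is called its {\em level~$\epsilon$}.
\end{definition}

\begin{lemma}\label{LemQuality}
A subtopos $\calQ\subseteq\calP$ above the centre is a quality type if and only if
its reflector $L$ inverts $c_S$ for every set $S$.
\end{lemma}
\begin{proof}
We have $q^*S=L\Delta S$, and $\phi_S:L\Delta S\to\nabla S$ is the extension of
$c_S$ along the unit $\Delta S\to L\Delta S$, since both are transposes of the
bijection $S\to(\nabla S)\CC$. As $\nabla S$ is in $\calQ$, this extension is
$Lc_S$ followed by the isomorphism $L\nabla S\cong\nabla S$.
\end{proof}

\section{The Weil topos is an essential subquality}
\label{SecWeil}

A {\em Weil algebra} is a finite-dimensional algebra of the form $\CC\oplus\mm$
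with $\mm$ a nilpotent ideal. It is local, with maximal ideal $\mm$, and it has
exactly one point.

Let $\calW\subseteq\calA$ be the full subcategory of Weil algebras. Restriction
$w^*:\calP\to\Set^{\calW}$ has adjoints $w_!\dashv w^*\dashv w_*$ given by Kan
extension, and $w_*$ is fully faithful because $\calW$ is full (X.3 in
\cite{CWM}). So $w_*$ identifies $\Set^{\calW}$ with a subtopos
$\Weil\subseteq\calP$, the {\em Weil topos} (cf.~\cite{Dubuc}). Its reflector
inverts exactly the maps that are bijective at each Weil algebra. By~(b),
\begin{quote}
a cosieve on $A$ is a $\Weil$-cover if and only if it contains every map from $A$
to a Weil algebra.
\end{quote}

\begin{proposition}\label{PropWeil}
We have $\Weil\subseteq\Zar\subseteq\Gae$. Any subtopos $\calE\subseteq\calP$
containing $\Weil$ is above the centre and has $\Weil$ as an essential subquality.
\end{proposition}
\begin{proof}
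Let the $a_i$ generate the unit ideal of $A$ and let $f:A\to W$ be a map to a Weil
algebra. As $W$ is local, some $f(a_i)$ is invertible, so $f$ factors through
$A\to A[a_i^{-1}]$. Hence $\Zar$-covers are $\Weil$-covers, and
$\Weil\subseteq\Zar$.

Since $\CC$ is a Weil algebra, evaluation at $\CC$ is $w^*$ followed by evaluation
at $\CC$. Taking right adjoints, $\nabla$ factors through $w_*$, so $\Weil$ and
$\calE$ are above the centre. Each $c_S$ is bijective at algebras with exactly one
point, so $\Weil$ is a quality type by Lemma~\ref{LemQuality}. Finally, the
reflector of $\Weil\subseteq\calE$ is $w^*$ restricted to $\calE$, and it has as
left adjoint $w_!$ followed by the reflector $\calP\to\calE$.
\end{proof}

The inclusions of $\Weil$ into $\Gae$ and $\Zar$ are those considered in
\cite{MM}, whose inverse images are also given by restriction to Weil algebras.

\section{The Weil topos contains every subquality}
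\label{SecMain}

\begin{lemma}\label{LemGenerators}
A non-zero algebra generated by finitely many elements, each a scalar plus a
nilpotent, is a Weil algebra.
\end{lemma}
\begin{proof}
Subtracting the scalars, we may assume that the generators are nilpotent. Then all
monomials of large enough degree vanish, so those of positive degree span a
finite-dimensional nilpotent ideal $\mm$. The algebra is $\CC+\mm$, and the sum is
direct because $1$ is not nilpotent.
\end{proof}

For $A$ in $\calA$ and $a\in A$, consider the cosieve
\[
N(a)=\{\, f:A\to B \mid f(a)-\lambda \text{ is nilpotent for some }
\lambda\in\CC \,\}.
\]

\begin{lemma}\label{LemLocal}
If $\calQ\subseteq\calP$ is above the centre and is a quality type then every
$N(a)$ is a $\calQ$-cover, and so is the empty cosieve on the zero algebra.
\end{lemma}
\begin{proof}
By Lemma~\ref{LemQuality}, the condition in~(b) holds for each $c_S$. Apply it to
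$c_{\CC}$ and the element $x\mapsto x(a)$ of $(\nabla\CC)A=\CC^{\pt A}$. We obtain
a $\calQ$-cover consisting of maps $f:A\to B$ such that all points of $B$ send
$f(a)$ to one scalar $\lambda$. For such an $f$, the element $f(a)-\lambda$ is
nilpotent by the Nullstellensatz, so $N(a)$ contains this cover. For the last
claim, apply the condition to $c_{\emptyset}$ and the unique element of
$(\nabla\emptyset)0=\emptyset^{\emptyset}$.
\end{proof}

\begin{theorem}[Marmolejo--Menni]\label{ThmMain}
Let $\calE$ be the Gaeta topos, the Zariski topos, or any other subtopos of
$\calP$ containing $\Weil$. Then $\Weil$ is the largest subquality of $\calE$ and
it is essential. In particular, it is level~$\epsilon$ of $\calE$.
\end{theorem}
\begin{proof}
By Proposition~\ref{PropWeil}, it remains to show that $\calQ\subseteq\Weil$ for
each subquality $\calQ$ of $\calE$. We view $\calQ$ as a subtopos of $\calP$ and,
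in accordance with~(a), check that any $\Weil$-cover $K$ of an algebra $A$ is a
$\calQ$-cover.

Let $a_1,\dots,a_n$ generate $A$. Covers are closed under finite intersections, so
$N=N(a_1)\cap\dots\cap N(a_n)$ is a $\calQ$-cover by Lemma~\ref{LemLocal}. Let
$f:A\to B$ be in $N$. If $B\neq 0$ then the subalgebra $f(A)$, generated by the
$f(a_i)$, is a Weil algebra by Lemma~\ref{LemGenerators}. So $K$ contains
$A\to f(A)$, and hence $f$. If $B=0$ then every cosieve on $B$ is a $\calQ$-cover
by Lemma~\ref{LemLocal}. In either case $\{g\mid gf\in K\}$ is a $\calQ$-cover of
$B$. By the transitivity axiom, $K$ is a $\calQ$-cover.
\end{proof}

\begin{remark}
The field entered only through the Nullstellensatz, so $\CC$ may be replaced by
any algebraically closed field. Notice also that $N(a)$ is the pullback of $N(t)$
along the map $\CC[t]\to A$ sending $t$ to $a$. The proof therefore shows that the
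topology of level~$\epsilon$ is generated by the empty cover of the zero algebra
and the single family
\[
\bigl(\,\CC[t]\to\CC[t]/((t-\lambda)^n) \bigm| \lambda\in\CC,\ n\geq 1\,\bigr),
\]
which covers the line by the infinitesimal neighbourhoods of its points.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AM} M.~F.~Atiyah and I.~G.~Macdonald.
{\em Introduction to Commutative Algebra}. Addison-Wesley, 1969.

\bibitem{Cornulier} Y.~Cornulier. Answer on MathOverflow, 2018, as reported in
Section~7 of \cite{MM}.

\bibitem{Dubuc} E.~J.~Dubuc. Sur les mod\`eles de la g\'eom\'etrie
diff\'erentielle synth\'etique. {\em Cahiers Topologie G\'eom.
Diff\'erentielle} 20 (1979), 231--279.

\bibitem{KL} G.~M.~Kelly and F.~W.~Lawvere. On the complete lattice of essential
localizations. {\em Bull. Soc. Math. Belg. S\'er.~A} 41 (1989), 289--319.

\bibitem{Lawvere91} F.~W.~Lawvere. Some thoughts on the future of category theory.
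In {\em Category Theory (Como, 1990)}, Lecture Notes in Math. 1488, Springer,
1991, 1--13.

\bibitem{Lawvere07} F.~W.~Lawvere. Axiomatic cohesion.
{\em Theory Appl. Categ.} 19 (2007), 41--49.

\bibitem{CWM} S.~Mac~Lane. {\em Categories for the Working Mathematician}, second
edition. Springer, 1998.

\bibitem{SGL} S.~Mac~Lane and I.~Moerdijk. {\em Sheaves in Geometry and Logic}.
Springer, 1992.

\bibitem{MM} F.~Marmolejo and M.~Menni. Level~$\epsilon$.
{\em Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 60 (2019), no.~4. arXiv:1909.12757.

\end{thebibliography}

\end{document}
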